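\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Leb}{\mathcal L^m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\AT}{A^{\mathsf T}}
\newcommand{\norm}[1]{\lvert#1\rvert}
\newcommand{\size}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the twisted zero--one law]
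{Twisted Diophantine Approximation:\\ A Short Proof of the Zero--One Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11J20}

\begin{document}

\begin{abstract}
Kim and Neckrasov showed that, for any real matrix and any non-increasing,
dyadically regular function \(\psi\), the set of \(\psi\)-approximable shifts
is null or conull according as a series built from homogeneous lattice-point
counts converges or diverges. We give a short Fourier-analytic proof. Testing
the set of missed shifts against one Fej\'er kernel at each scale yields full
measure directly, with no pairwise intersection estimates, successive minima
or auxiliary zero--one law. The same argument gives a criterion without dyadic
regularity and proves the weighted law conjectured by Kim and Neckrasov.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

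Let \(m,n\ge1\), let \(\Mat_{m,n}\) be the space of real \(m\times n\)
matrices, and let \(\Leb\) be the Lebesgue probability measure on
\(\T^m=\R^m/\Z^m\). The symbol \(\norm{\bx}\) stands for the supremum norm, and
\(\norm{\bx}_{\Z^m}\) for the distance from \(\bx\) to \(\Z^m\). Given
\(A\in\Mat_{m,n}\) and a non-increasing \(\psi:\R_+\to\R_+\), where
\(\R_+=(0,\infty)\), twisted Diophantine approximation is concerned with the
size of
\[
 W_A(\psi):=\bigl\{\bb\in\T^m:\norm{A\bq-\bb}_{\Z^m}<\psi(\norm{\bq})
 \text{ for infinitely many }\bq\in\Z^n\setminus\{\bz\}\bigr\}.
\]

For badly approximable \(A\), Kurzweil \cite{Kur55} showed that this set is
null or conull according as \(\sum_q q^{n-1}\psi(q)^m\) converges or diverges.
For other matrices the points \(A\bq\) cluster modulo \(\Z^m\), and the series
has to depend on \(A\). Fuchs and Kim \cite{FK16} found the right series for
\(m=n=1\) using continued fractions. In higher dimensions, sufficient
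conditions were given by T.~Kim \cite{Kim24}, Hussain and Ward \cite{HW24}, and
Moshchevitin and Neckrasov \cite{MN25}. Kim and Neckrasov \cite{KN26} then
obtained an exact criterion for every \(A\), under a regularity assumption on
\(\psi\). Our purpose is to give a short, self-contained proof of their
theorem.

\subsection{The main theorem}

Following \cite{KN26}, for \(r,T>0\) we set
\begin{align*}
 N_A(r,T)&:=\#\{(\bp,\bq)\in\Z^m\times\Z^n:
   \norm{A\bq-\bp}\le r,\ \norm{\bq}\le T\}\ge1,\\
 M_A(r,T)&:=\frac{r^mT^n}{N_A(r,T)}.
\end{align*}

\medskip
\noindent\textbf{Dyadic regularity.}
The assumption on \(\psi\) is that, for some \(0<\varrho<1\) and some \(k_0\),
\begin{equation*}\tag{\textbf{D}}\label{eq:D}
 \psi(2^{k+1})\le\varrho\,\psi(2^k)\qquad\text{whenever }k\ge k_0.
\end{equation*}

\begin{thm}[{Kim--Neckrasov \cite[Theorem~1.1]{KN26}}]\label{thm:main}
For every \(A\in\Mat_{m,n}\) and every non-increasing \(\psi:\R_+\to\R_+\)
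satisfying \eqref{eq:D},
\[
 \Leb(W_A(\psi))=
 \begin{dcases}
  0&\text{if }\sum_{k\ge0}M_A(\psi(2^k),2^k)<\infty,\\
  1&\text{if }\sum_{k\ge0}M_A(\psi(2^k),2^k)=\infty.
 \end{dcases}
\]
\end{thm}

Small changes to our proof also settle two problems from
\cite[Section~10]{KN26}. Theorem~\ref{thm:general} gives a criterion for every
non-increasing \(\psi\to0\), and Theorem~\ref{thm:weighted} is the conjectured
weighted law.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

The difficulty lies in the divergence case. The proof in
\cite[Sections~5--9]{KN26}, whose strategy is also described in the report
\cite{KN26r}, estimates the intersections of the target sets at all pairs of
scales. It attaches a primitive sublattice to each pair and sums the estimates
by means of Minkowski's second theorem, exterior algebra and a case analysis.
This gives positive measure, and a separate zero--one law gives full measure.

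We work with one scale at a time. Suppose that a set \(F\subset\T^m\) misses the
\(r\)-balls about the points \(A\bq\) with \(\norm{\bq}<T\). These balls carry a
kernel of mean one, which is orthogonal to \(\one_F\). The nonzero Fourier
coefficients of \(\one_F\) must therefore cancel the constant term, and the
Cauchy--Schwarz inequality turns this into
\[
 \Leb(F)^2\,M_A(r,T)\ll
 \sum_{\bh\ne\bz}w(\size{\bh}_{r,T})\,|\widehat{\one_F}(\bh)|^2,
\]
where, for \(\bh\in\Z^m\) and \(t>0\),
\begin{equation}\label{eq:weight}
 \size{\bh}_{r,T}:=\max\bigl\{r\norm{\bh},\,T\norm{\AT\bh}_{\Z^n}\bigr\},
 \qquad w(t):=\min\{t^{1/2},t^{-1/2}\}.
\end{equation}
For each fixed \(\bh\), the sum of the weights over the scales
\((r,T)=(\psi(2^k),2^k)\) is bounded by geometric series. Hence, if \(F\)
misses the balls at all large scales, Parseval's identity forces either
\(\Leb(F)=0\) or convergence of the series in Theorem~\ref{thm:main}.

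The tools are classical. Fej\'er kernels were applied to inhomogeneous
approximation by Bohr and Jessen \cite{BJ32}, and Parseval's identity was
applied to lattice points in convex bodies by Siegel \cite{Sie35}. The
appearance of \(\AT\) reflects the transference principle, as in
\cite{BL05,MN25}. Summing over lacunary scales one frequency at a time is the
standard way to bound a square function in \(L^2\); see \cite{JOR96} for
ergodic averages. From \cite[Section~7]{KN26} we keep the cumulative target
sets, the translation idea behind the upper bound for their measure, and the
passage from their limsup to \(W_A(\psi)\). No result of \cite{KN26} is
assumed.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:counting} contains two elementary counting lemmas.
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from the one-scale
estimate above, which is proved in Section~\ref{sec:one-scale}. The two
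extensions are in Section~\ref{sec:conclusion} and play no part in the proof of
Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Conventions.}
Constants implied by \(\ll\) depend only on \(m\) and \(n\). We put \(d=m+n\),
\(w(0)=0\), \(e(t)=e^{2\pi it}\), and
\(\widehat g(\bh)=\int_{\T^m}g(\bb)e(-\bh\cdot\bb)\,d\bb\) for \(\bh\in\Z^m\).

\section{Lattice-counting preliminaries}\label{sec:counting}

From now on \(r>0\), and \(T\ge2\) is an integer. The target sets are
\[
 E(r,T):=\bigl\{\bb\in\T^m:\norm{A\bq-\bb}_{\Z^m}<r
 \text{ for some }\bq\in\Z^n\text{ with }\norm{\bq}<T\bigr\}.
\]
The first lemma serves the convergence case and the second the divergence case.

\begin{lem}\label{lem:volume}
We have \(\Leb(E(2r,2T))\le6^dM_A(r,T)\).
\end{lem}

\begin{proof}
Let \(\nu(\bb)\) count the integer pairs \((\bp,\bq)\) with
\(\norm{A\bq-\bp-\bb}<3r\) and \(\norm{\bq}<3T\). Then
\(\int_{\T^m}\nu=(6r)^m(6T-1)^n\). If \(\bb\in E(2r,2T)\), some pair satisfies
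these inequalities with \(2r,2T\) in place of \(3r,3T\). Adding to it the pairs
counted by \(N_A(r,T)\) shows that \(\nu(\bb)\ge N_A(r,T)\). Now apply Markov's
inequality.
\end{proof}

\begin{lem}\label{lem:rays}
Let \(\Lambda\subset\R^d\) be a lattice and
\(V=\{\bv\in\Lambda:0<\norm{\bv}\le1/2\}\). Then
\[
 \sum_{\bv\in V}\norm{\bv}^{-1/2}\le4\,\#V.
\]
\end{lem}

\begin{proof}
The rays from the origin partition \(V\) into sets
\(\{\bv,2\bv,\ldots,J\bv\}\) with \(2J\norm{\bv}\ge(J+1)\norm{\bv}>1/2\). Such a
set contributes
\[
 \norm{\bv}^{-1/2}\sum_{j=1}^Jj^{-1/2}\le2J^{1/2}\cdot2J^{1/2}=4J.\qedhere
\]
\end{proof}

\section{Convergence and proof reduction}\label{sec:reduction}

For \(k\ge1\), abbreviate
\[
 T_k:=2^k,\qquad r_k:=\psi(T_k),\qquad M_k:=M_A(r_k,T_k).
\]

\subsection{Proof of Theorem~\ref{thm:main}: the convergence case}

If \(T_k\le\norm{\bq}<2T_k\), then \(\psi(\norm{\bq})\le r_k\). Hence
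\begin{equation}\label{eq:cover}
 W_A(\psi)\subset\limsup_{k\to\infty}E(r_k,2T_k).
\end{equation}
By Lemma~\ref{lem:volume}, the \(k\)-th set on the right has measure at most
\(6^dM_k\). When \(\sum_kM_k<\infty\), the Borel--Cantelli lemma shows that
\(W_A(\psi)\) is null.\qed

\subsection{Proof of Theorem~\ref{thm:main}: the divergence case}
\label{subsec:divergence}

We use the following estimate, stated in the notation \eqref{eq:weight} and
proved in Section~\ref{sec:one-scale}.

\begin{prop}\label{prop:one-scale}
If \(F\subset\T^m\) is measurable and disjoint from \(E(r,T)\), then
\[
 \Leb(F)^2\,M_A(r,T)\ll
 \sum_{\bh\ne\bz}w(\size{\bh}_{r,T})\,|\widehat{\one_F}(\bh)|^2.
\]
\end{prop}

\begin{proof}[Proof of the divergence case]
Suppose that \(\sum_kM_k=\infty\), and fix \(K\ge\max\{1,k_0\}\). Let
\(\bh\ne\bz\), and write \(x=\norm{\bh}\) and \(y=\norm{\AT\bh}_{\Z^n}\). Since
\(\size{\bh}_{r_k,T_k}\) equals either \(r_kx\) or \(T_ky\),
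\begin{equation}\label{eq:scales}
\begin{aligned}
 \sum_{k\ge K}w(\size{\bh}_{r_k,T_k})
 &\le\sum_{k\ge K}w(r_kx)+\sum_{k\ge K}w(T_ky)\\
 &\le\frac2{1-\varrho^{1/2}}+\frac2{1-2^{-1/2}}=:C.
\end{aligned}
\end{equation}
Indeed, by \eqref{eq:D}, those numbers \(r_kx\) that do not exceed \(1\) are, in
decreasing order, at most \(1,\varrho,\varrho^2,\ldots\), and so are the
reciprocals of the others. The second sum vanishes if \(y=0\), and is otherwise
bounded in the same way with \(1/2\) in place of \(\varrho\).

Let \(F\) be the complement of \(\bigcup_{k\ge K}E(r_k,T_k)\). Summing
Proposition~\ref{prop:one-scale} over \(K\le k\le L\), and using
\eqref{eq:scales} and Parseval's identity, we find that
\begin{equation}\label{eq:summed}
 \Leb(F)^2\sum_{k=K}^{L}M_k
 \ll C\sum_{\bh\ne\bz}|\widehat{\one_F}(\bh)|^2\le C\,\Leb(F).
\end{equation}
Letting \(L\to\infty\) gives \(\Leb(F)=0\).

As \(K\) was arbitrary, almost every \(\bb\) lies in infinitely many of the sets
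\(E(r_k,T_k)\) and outside the countable set \(A\Z^n\bmod\Z^m\). For such
\(\bb\) and infinitely many \(k\), there is \(\bq_k\in\Z^n\) with
\[
 \norm{\bq_k}<T_k,\qquad0<\norm{A\bq_k-\bb}_{\Z^m}<r_k.
\]
Because \(r_k\to0\), the \(\bq_k\) take infinitely many values. Moreover,
\(r_k\le\psi(\norm{\bq_k})\) whenever \(\bq_k\ne\bz\). Thus
\(\bb\in W_A(\psi)\).
\end{proof}

\section{The one-scale estimate}\label{sec:one-scale}

In this section \(r\) and \(T\) are fixed, and we write \(M=M_A(r,T)\) and
\(\size{\bh}=\size{\bh}_{r,T}\). Note that \(\size{\bh}>0\) for \(\bh\ne\bz\).

\subsection{A Fej\'er kernel on the target set}

For a vector \(\bx\) of any dimension, let
\(\tau(\bx)=\prod_i\max\{0,1-|x_i|\}\). Define a continuous function on
\(\T^m\) by
\begin{equation}\label{eq:kernel}
 f(\bb):=\frac1{r^mT^n}\sum_{(\bp,\bq)\in\Z^m\times\Z^n}
 \tau\Bigl(\frac{A\bq-\bp-\bb}{r}\Bigr)\,\tau\Bigl(\frac{\bq}{T}\Bigr).
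\end{equation}
It vanishes outside \(E(r,T)\), and \(f(\bz)\le N_A(r,T)/(r^mT^n)=1/M\).

Put \(\boldsymbol\theta=\AT\bh\). Unfolding the sum over \(\bp\), and inserting
the usual formulae for the Fej\'er kernels on the line and on the circle, gives
\begin{align*}
 \widehat f(\bh)
 &=\int_{\R^m}\tau(\bx)e(r\bh\cdot\bx)\,d\bx\cdot
   \frac1{T^n}\sum_{\bq\in\Z^n}\tau(\bq/T)\,e(-\boldsymbol\theta\cdot\bq)\\
 &=\prod_{i=1}^m\Bigl(\frac{\sin\pi rh_i}{\pi rh_i}\Bigr)^2
   \prod_{j=1}^n\Bigl(\frac{\sin\pi T\theta_j}{T\sin\pi\theta_j}\Bigr)^2,
\end{align*}
where \(0/0\) is read as \(1\). In particular \(\widehat f(\bz)=1\), and each
factor lies in \([0,1]\). Attach to each factor the number \(t=r|h_i|\) or
\(t=T\norm{\theta_j}_{\Z}\); the largest of these numbers is \(\size{\bh}\).
Since \(2s\le\sin\pi s\le\pi s\) for \(0\le s\le1/2\), the factor is at most
\((2t)^{-2}\), and it is at least \((2/\pi)^2\) if \(t\le1/2\). Therefore
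\begin{equation}\label{eq:bounds}
 0\le\widehat f(\bh)\le\min\{1,(2\size{\bh})^{-2}\},\qquad
 \widehat f(\bh)\ge(2/\pi)^{2d}\ \text{ if }\size{\bh}\le1/2.
\end{equation}
By Fej\'er's theorem, \(\sum_{\bh}\tau(\bh/H)\widehat f(\bh)\to f(\bz)\) as
\(H\to\infty\). The coefficients are nonnegative, so monotone convergence yields
\begin{equation}\label{eq:mass}
 \sum_{\bh\in\Z^m}\widehat f(\bh)=f(\bz)\le\frac1M.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:one-scale}}

As \(f\) vanishes on \(F\), Parseval's identity gives
\[
 0=\int_{\T^m}f\,\one_F
 =\Leb(F)+\sum_{\bh\ne\bz}\widehat f(\bh)\,\overline{\widehat{\one_F}(\bh)}.
\]
By the Cauchy--Schwarz inequality,
\[
 \Leb(F)^2\le
 \Bigl(\sum_{\bh\ne\bz}\frac{\widehat f(\bh)^2}{w(\size{\bh})}\Bigr)
 \Bigl(\sum_{\bh\ne\bz}w(\size{\bh})\,|\widehat{\one_F}(\bh)|^2\Bigr).
\]
In view of \eqref{eq:mass}, it suffices to show that
\begin{equation}\label{eq:energy}
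 \sum_{\bh\ne\bz}\frac{\widehat f(\bh)^2}{w(\size{\bh})}
 \ll\sum_{\bh\ne\bz}\widehat f(\bh).
\end{equation}

For the frequencies with \(\size{\bh}>1/2\) this holds term by term, because
\eqref{eq:bounds} gives
\(\widehat f(\bh)\le(2\size{\bh})^{-2}\le2w(\size{\bh})\).

The remaining frequencies form the set
\(S=\{\bh\in\Z^m:0<\size{\bh}\le1/2\}\). Consider the lattice
\[
 \Lambda:=\bigl\{\bigl(r\bh,\,T(\AT\bh-\bu)\bigr):
 \bh\in\Z^m,\ \bu\in\Z^n\bigr\},
\]
and let \(V\) be as in Lemma~\ref{lem:rays}. Since \(T\ge2\), a point of \(V\)
has \(\norm{\AT\bh-\bu}\le1/4\). So \(\bu\) is the unique integer vector nearest
to \(\AT\bh\), and the point has norm \(\size{\bh}\). Sending the point to
\(\bh\) is thus a bijection from \(V\) onto \(S\). By Lemma~\ref{lem:rays} and
\eqref{eq:bounds},
\[
 \sum_{\bh\in S}\frac{\widehat f(\bh)^2}{w(\size{\bh})}
 \le\sum_{\bh\in S}\size{\bh}^{-1/2}
 \le4\,\#S
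 \le4(\pi/2)^{2d}\sum_{\bh\in S}\widehat f(\bh).
\]
This establishes \eqref{eq:energy}. The proofs of
Proposition~\ref{prop:one-scale} and Theorem~\ref{thm:main} are complete.\qed

\section{Concluding remarks}\label{sec:conclusion}

Proposition~\ref{prop:one-scale} does not involve \(\psi\), and the kernel in
its proof can be scaled separately in each coordinate. Each of these facts
leads to an extension of Theorem~\ref{thm:main}.

\subsection{The role of dyadic regularity}

Condition \eqref{eq:D} cannot simply be deleted. If \(m=n=1\), \(A=0\) and
\(\psi(q)=1/\log(q+2)\), then \(M_k\) has order \(1/k\), although
\(W_A(\psi)=\{0\}\). Kim and Neckrasov \cite[Section~10.1]{KN26} asked for a
criterion in terms of lattice counts that covers every non-increasing
\(\psi\to0\). It is enough to weight each term by the relative drop of
\(\psi\).

\begin{thm}\label{thm:general}
Let \(A\in\Mat_{m,n}\), and let \(\psi:\R_+\to\R_+\) be non-increasing with
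limit \(0\) at infinity. Then \(W_A(\psi)\) is null or conull according as
\[
 \sum_{k\ge0}\Bigl(1-\frac{\psi(2^{k+1})}{\psi(2^k)}\Bigr)M_A(\psi(2^k),2^k)
\]
converges or diverges.
\end{thm}

\begin{proof}
Put \(\delta_k=1-r_{k+1}/r_k\in[0,1)\). Suppose first that
\(\sum_k\delta_kM_k=\infty\). The function \(w(t)/t\) is decreasing, so for
\(x>0\),
\[
 \sum_k\delta_kw(r_kx)
 \le\sum_k\int_{r_{k+1}x}^{r_kx}\frac{w(t)}t\,dt
 \le\int_0^\infty\frac{w(t)}t\,dt=4.
\]
Thus \eqref{eq:scales} holds with an absolute constant \(C\) once its \(k\)-th
term is multiplied by \(\delta_k\). We obtain \eqref{eq:summed} with
\(\delta_kM_k\) in place of \(M_k\). The rest of
Section~\ref{subsec:divergence} uses only monotonicity and \(r_k\to0\), so
\(W_A(\psi)\) is conull.

Now suppose that \(\sum_k\delta_kM_k<\infty\). By Lemma~\ref{lem:volume}, the
series
\begin{equation}\label{eq:series}
 \sum_\ell\delta_\ell\,\one_{E(2r_\ell,2T_\ell)}(\bb)
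\end{equation}
has finite integral, and hence converges almost everywhere. Let
\(\bb\in W_A(\psi)\). By \eqref{eq:cover}, \(\bb\in E(r_k,2T_k)\) for
arbitrarily large \(k\). Given such a \(k\), let \(k'\ge k\) be the last index
with \(2r_{k'}\ge r_k\). Then \(\bb\in E(2r_\ell,2T_\ell)\) for
\(k\le\ell\le k'\), while
\[
 \sum_{\ell=k}^{k'}\delta_\ell
 \ge\sum_{\ell=k}^{k'}\frac{r_\ell-r_{\ell+1}}{r_k}
 =1-\frac{r_{k'+1}}{r_k}>\frac12.
\]
So \eqref{eq:series} diverges at every point of \(W_A(\psi)\), which is
therefore null.
\end{proof}

\subsection{The weighted setting}

Fix positive weights \(\alpha_1,\ldots,\alpha_m\) with sum \(m\) and
\(\beta_1,\ldots,\beta_n\) with sum \(n\), and put
\[
 \norm{\bx}_\alpha:=\max_i|x_i|^{1/\alpha_i},\qquad
 \norm{\bq}_\beta:=\max_j|q_j|^{1/\beta_j}.
\]
In this subsection \(W_A(\psi)\), \(N_A\), \(M_A\) and \(E\) are defined by the
same formulae as before, with errors measured by \(\norm{\cdot}_\alpha\) and
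denominators by \(\norm{\cdot}_\beta\). Implied constants may now depend on the
weights. The following statement is the conjecture in
\cite[Section~10.3]{KN26}.

\begin{thm}\label{thm:weighted}
Theorem~\ref{thm:main} holds with these weighted definitions.
\end{thm}

\begin{proof}
Three changes are needed. First, in the proof of Lemma~\ref{lem:volume},
replace \(3\) by a constant \(c\) such that \(c^\gamma\ge2^\gamma+1\) for every
weight \(\gamma\). Then \(\nu\ge N_A(r,T)\) on \(E(2r,2T)\) and
\(\int\nu\ll r^mT^n\), so \(\Leb(E(2r,2T))\ll M_A(r,T)\).

Second, put \(Q_j=\lceil T^{\beta_j}\rceil\ge2\). In \eqref{eq:kernel}, divide
the \(i\)-th coordinate of \(A\bq-\bp-\bb\) by \(r^{\alpha_i}\), divide \(q_j\)
by \(Q_j\), and replace the normalizing factor \(r^mT^n\) by
\(r^mQ_1\cdots Q_n\ge r^mT^n\). An integer \(q_j\) with \(|q_j|<Q_j\) satisfies
\(|q_j|<T^{\beta_j}\), so \(f\) still vanishes outside \(E(r,T)\) and
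\(f(\bz)\le1/M_A(r,T)\). In the formula for \(\widehat f\) and in the definition
of \(\Lambda\), the scalars \(r\) and \(T\) become \(r^{\alpha_i}\) and \(Q_j\)
in the respective coordinates. The argument of Section~\ref{sec:one-scale},
with Lemma~\ref{lem:rays} still applied in the supremum norm, then proves
Proposition~\ref{prop:one-scale} for
\[
 \size{\bh}_{r,T}:=\max_{i,j}
 \bigl\{r^{\alpha_i}|h_i|,\ Q_j\norm{\theta_j}_{\Z}\bigr\},
 \qquad\boldsymbol\theta=\AT\bh.
\]

Third, \(1\le Q_j/T^{\beta_j}\le2\) implies
\[
 w(\size{\bh}_{r_k,T_k})\le\sum_{i=1}^mw\bigl(r_k^{\alpha_i}|h_i|\bigr)
 +\sqrt2\sum_{j=1}^nw\bigl(T_k^{\beta_j}\norm{\theta_j}_{\Z}\bigr).
\]
Each of these \(d\) terms is summed over \(k\ge K\) as in \eqref{eq:scales},
with \(\varrho^{\alpha_i}\) or \(2^{-\beta_j}\) in place of \(\varrho\). The
resulting bound does not depend on \(\bh\), and the remainder of
Section~\ref{sec:reduction} applies without change.
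\end{proof}

\end{document}
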